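\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fb}{\mathsf{b}}
\newcommand{\Ft}{\mathsf{t}}
\newcommand{\Fe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pseudo}{\mathbf{Pseudo}}
\newcommand{\GTM}{\mathrm{GTM}}
\newcommand{\GRTM}{\mathrm{GRTM}}
\newcommand{\Mag}{\mathrm{Mag}}
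\newcommand{\KZ}{\mathrm{KZ}}

\begin{document}

\title{Five braids and cyclotomic associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enriquez's theorem on cyclotomic associators
(pseudotwists): they exist over $\QQ$, they form a torsor under each of the
groups $\GTM(N,\kk)$ and $\GRTM(N,\kk)$, and they yield formality isomorphisms
for $B_n^1\to(\ZZ/N\ZZ)^n\rtimes\SG_n$. The proof keeps track of five elements
of the single group $B_3^1$. The mixed pentagon equation is the condition under
which a pair of series can act on these elements, and the octagon and hexagon
equations say that two relations between them are preserved. We use no
categories or operads, and we do not assume Drinfeld's theorem on ordinary
associators. We also shorten the proof of the equality
$\mathrm{GTK}=\widehat{\mathrm{GT}}$.
\end{abstract}

\maketitle

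\section*{Introduction}

\subsection{}
Our aim is to simplify the foundations of the theory of cyclotomic associators.
Drinfeld \cite{Dr} showed that associators form a torsor under the groups
$\mathrm{GT}(\kk)$ and $\mathrm{GRT}(\kk)$, and deduced from the complex
Knizhnik--Zamolodchikov (KZ) associator that a rational one exists. Enriquez
\cite{E} extended this to the braid groups $B_n^1$ of type $B$. For an integer
$N\geq1$ and a field $\kk$ of characteristic $0$, he defined a set
$\Pseudo(N,\kk)$ of pseudotwists $(a,\lambda,\Phi,\Psi)$, together with analogues
$\GTM(N,\kk)$ and $\GRTM(N,\kk)$ of Drinfeld's groups (see Section
\ref{sec:def}). His main result is the following.

\begin{maintheorem}[{\cite[Section 1 and Statements 2.2, 7.1, 7.5, 7.10]{E}}]
\leavevmode

1) There is a pseudotwist for each
$(a,\lambda)\in(\ZZ/N\ZZ)^\times\times\kk^\times$. In particular
$\Pseudo(N,\QQ)\neq\emptyset$.

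2) $\GTM(N,\kk)$ and $\GRTM(N,\kk)$ are groups. They act on $\Pseudo(N,\kk)$ on
the left and on the right respectively. These actions commute, and each is free
and transitive. Thus any pseudotwist determines an isomorphism between the two
groups.

3) For any pseudotwist and any $n\geq1$, the formulas
$$
\tau\mapsto e^{\lambda t_0^{01}/N}s_1^a,\qquad
\sigma_i\mapsto\Ad(\Psi^{0\ldots i-1,i,i+1})^{-1}
\big((i,i+1)\,e^{\lambda t(0)^{i,i+1}/2}\big)
$$
define an isomorphism from the partial prounipotent completion of $B_n^1$ to
$\exp(\hat\ft_{n,N})\rtimes((\ZZ/N\ZZ)^n\rtimes\SG_n)$. The morphism
$B_n^1\to(\ZZ/N\ZZ)^n\rtimes\SG_n$ is formal over $\kk$.
\end{maintheorem}

\subsection{}
The proof goes as follows. Number the strands of $B_3^1$ from $0$ to $3$. The
intervals $01$, $012$, $12$, $23$, $123$ give five twists, which commute
according to the pattern of a pentagon. We call such a quintuple a \emph{frame}.
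There are two basic frames: $\Fb$, in the completed braid group, and $\Ft$, in
its infinitesimal counterpart. A solution $p$ of the mixed pentagon equation
turns a frame $\Fe$ into a new frame $p\cdot\Fe$ (Section \ref{sec:frames}).
Then $p$ lies in $\GTM$ if $p\cdot\Fb$ satisfies the relations of $\Fb$, in
$\Pseudo$ if $p\cdot\Ft$ satisfies those of $\Fb$, and in $\GRTM$ if $p\cdot\Ft$
satisfies those of $\Ft$ (Section \ref{sec:def}). Both torsor statements follow
from one composition rule (Section \ref{sec:torsor}). The KZ monodromy takes
$\Fb$ to a frame $p\cdot\Ft$, so the octagon and hexagon need no separate
verification. Finally, a complex pseudotwist in a suitable normal form is
unique, and therefore rational (Section \ref{sec:exist}).

This removes several parts of the proof in \cite{E}: the explicit relations in
the kernel of $B_n^1\to(\ZZ/N\ZZ)^n\rtimes\SG_n$ (Proposition 1.1), module
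categories and their coherence (Sections 3, 4), the equations of the Lie algebra
$\mathfrak{gtm}$ (Section 6.6), the construction of a pseudotwist from a
splitting with its inductive check of the octagon (Section 7.2), and the
linearized computation behind Theorem 7.10. We assume no result of \cite{E} or
\cite{Dr}. We use only standard facts on braid groups and Malcev completions,
the flatness of the KZ connection, and the local solution of a flat connection
at a normal crossing.

Section \ref{sec:gtk} is not needed for the theorem. It shortens the proof of
the equality $\mathrm{GTK}=\widehat{\mathrm{GT}}$. We do not treat the further
results of \cite{E} on pro-$l$ groups, on the distribution subtorsor and on
generators of its Lie algebra.

\subsection{}
The following earlier works are closest to ours.

(a) The idea that associators are isomorphisms, and form a torsor for this
reason, is due to Drinfeld \cite{Dr} and Bar-Natan \cite{BN}. Calaque and
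Gonzalez \cite{CG} carried it out for pseudotwists, using a presentation of the
moperad of parenthesized cyclotomic braids; see also the survey \cite{CR}. Here
one quintuple of group elements replaces each moperad.

(b) The fact that $\GRTM$ is a group was left implicit in \cite{E}. Enriquez and
Furusho \cite{EF} proved it using infinitesimal module categories. Lemma
\ref{lem:univ} replaces this formalism.

(c) Lochak and Schneps \cite{LS} described $\widehat{\mathrm{GT}}$ by its action
on braid groups, and the interpretation of the octagon of $\GTM$ as a relation
in $B_2^1$ is noted in \cite[Section 13]{E}. The pentagon of nested intervals
and the local coordinates of Section \ref{sec:KZ} come from De Concini and
Procesi \cite{DP}; see also \cite{TL}.

(d) The argument with meridians in Proposition \ref{prop:formal} is classical
(cf.\ Kohno \cite{Ko}). The normal form of Section \ref{sec:rat} is an elementary
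version of the triviality of unipotent torsors, which is also the basis of
Sullivan's descent of formality \cite{Su}.

\section{Frames and the Magnus group}\label{sec:frames}

\subsection{Completions}
We work in groups $\cH$ which are extensions of a finite group by a
$\kk$-prounipotent group. The elements of the latter are called unipotent, and
morphisms are algebraic on it. If $\xi^m$ is unipotent, set
$\log\xi=\frac1m\log(\xi^m)$ and $\bar\xi=\xi e^{-\log\xi}$. Then $\bar\xi^m=1$,
and whatever commutes with $\xi$ commutes with $\bar\xi$ and $\log\xi$. For
$\mu=(a,\lambda)\in\ZZ/N\ZZ\times\kk$, set
$$
\xi^{[\lambda]}=\bar\xi\,e^{\lambda\log\xi},\qquad
\xi^\mu=\bar\xi^{\,a}e^{\lambda\log\xi}\quad(\text{if $\xi^N$ is unipotent}).
$$
For unipotent $\xi$ we write simply $\xi^\lambda$.

Let $\varphi$ map a finitely generated group $\Gamma$ onto a finite group
$\Gamma_0$, with kernel $K$. The partial completion $\Gamma(\varphi,\kk)$ is
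obtained by replacing $K$ by its Malcev completion $K(\kk)$. A morphism
$\Gamma\to\cH$ extends to it if it takes $K$ to unipotent elements. One calls
$\varphi$ \emph{formal} if there is an isomorphism
$\Gamma(\varphi,\kk)\to\exp(\widehat{\on{gr}}\on{Lie}K(\kk))\rtimes\Gamma_0$
inducing the identity on $\Gamma_0$ and on $\on{gr}\on{Lie}K(\kk)$.

Let $F_2$ be free on $x,y$, and let $\varphi_N:F_2\to\ZZ/N\ZZ$ be $x\mapsto1$,
$y\mapsto0$. Its kernel is free on $x^N$ and the $x^\alpha yx^{-\alpha}$,
$0\leq\alpha<N$. An element $g\in F_2(\varphi_N,\kk)$ can be evaluated at any
pair $(\xi,\eta)$ with $\xi^N$ and $\eta$ unipotent. If $g(x,1)=1$, then $g$ is
unipotent and
\begin{equation}\label{eq:central}
g(c\xi,\eta)=g(\xi,\eta)
\quad\text{when $c$ commutes with $\xi,\eta$ and $c^N$ is unipotent.}
\end{equation}

\subsection{The groups $\cB_n$ and $\cT_n$}
The group $B_n^1$ has generators $\tau,\sigma_1,\ldots,\sigma_{n-1}$, subject to
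Artin's relations among the $\sigma_i$, to $(\tau\sigma_1)^2=(\sigma_1\tau)^2$,
and to $\tau\sigma_i=\sigma_i\tau$ for $i\geq2$. Let
$G_n=(\ZZ/N\ZZ)^n\rtimes\SG_n$, and let $s_i$ generate the $i$th cyclic factor.
Define $\varphi:B_n^1\to G_n$ by $\tau\mapsto s_1$, $\sigma_i\mapsto(i,i+1)$. By
the usual presentation of $G_n$, its kernel $K_n$ is normally generated by
$\tau^N$ and the $\sigma_i^2$. Set $\cB_n=B_n^1(\varphi,\kk)$.

Let $G_n$ act on $\CC^n$, with $s_i$ multiplying $z_i$ by
$\zeta=e^{-2\pi\ii/N}$. Let $W_n$ be the complement of the hyperplanes $z_i=0$
and $z_i=\zeta^az_j$ ($i\neq j$). Then $B_n^1=\pi_1(W_n/G_n)$ and
$K_n=\pi_1(W_n)$. A braid $\beta$ lifts to a path from the chamber
$C=\{0<z_1<\cdots<z_n\}$ to $\varphi(\beta)^{-1}C$; paths are composed from right
to left.

The graded Lie algebra $\ft_{n,N}$ has one generator $t_H$ for each of these
hyperplanes, written $t_0^{0i}$ and $t(a)^{ij}$ respectively. Its relations are
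$[t_H,\sum_{H'\supset X}t_{H'}]=0$, where $X\subset H$ is an intersection of
codimension $2$. The group $G_n$ permutes the generators, and we set
$\cT_n=\exp(\hat\ft_{n,N})\rtimes G_n$. For invertible $\mu=(a,\lambda)$, let
$r_\mu$ be the automorphism of $\cT_n$ which fixes $\SG_n$ and takes $s_i$,
$t_0^{0i}$, $t(a')^{ij}$ to $s_i^a$, $\lambda t_0^{0i}$, $\lambda t(aa')^{ij}$.

Put $z_0=0$. For an interval $I\subset[0,n]$, let $t_I$ be the sum of the $t_H$
such that $H$ contains the subspace where all $z_i$, $i\in I$, are equal. Set
$T_0=1$ and
$$
T_i=s_1\cdots s_i\,e^{t_{0\ldots i}/N},\quad
S_i=(i,i+1)\,e^{t_{i,i+1}/2},\quad
D_i=(i,i+2)\,e^{t_{i,i+1,i+2}/2}.
$$
The relations of $\ft_{n,N}$ give
\begin{equation}\label{eq:comm}
T_iT_j=T_jT_i,\qquad T_iS_j=S_jT_i\ \ (i\neq j),\qquad
S_iS_j=S_jS_i\ \ (|i-j|\geq2).
\end{equation}

The algebra $\ft_{2,N}$ is the direct sum of the central line $\kk t_{012}$ and
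the free Lie algebra $\ff$ on $A=t_0^{01}$ and the $b(a)=t(a)^{12}$. Hence
$g\mapsto\Psi=g(T_1,S_1^2)$ is an isomorphism
$F_2(\varphi_N,\kk)\to\exp(\hat\ff)\rtimes\langle s_1\rangle$. The condition
$g(x,1)=1$ means that $\Psi=\Psi(A\,|\,(b(a))_a)$ lies in $\exp(\hat\ff)$ and has
no linear term in $A$. In this case
\begin{equation}\label{eq:series}
g(\xi,\eta)=\Psi\big(N\log\xi\ \big|\ (\Ad(\bar\xi)^a\log\eta)_a\big).
\end{equation}
Likewise we write $f\in F_2(\kk)$ as $f(\xi,\eta)=\Phi(\log\xi,\log\eta)$.

\subsection{Frames}

\begin{definition}
A \emph{frame} in $\cH$ is a quintuple
$\Fe=(\tau_1,\tau_2,\sigma_1,\sigma_2,\Delta)$ such that $\tau_i^N$, $\sigma_i^2$,
$\Delta^2$ are unipotent, $\Delta\sigma_2=\sigma_1\Delta$, and each of the
following five pairs commutes:
$$
1:(\tau_1,\tau_2),\quad 2:(\sigma_1,\tau_2),\quad 3:(\sigma_1,\Delta^2),\quad
4:(\sigma_2,\Delta^2),\quad 5:(\tau_1,\sigma_2).
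$$
It is \emph{braided} if
\begin{equation}\label{eq:braided}
\tau_2=(\tau_1\sigma_1)^2,\qquad\Delta=\sigma_1\sigma_2\sigma_1.
\end{equation}
It is \emph{infinitesimal} if $\bar\tau_i,\bar\sigma_i,\bar\Delta$ satisfy
\eqref{eq:braided} and
\begin{equation}\label{eq:inf}
\begin{aligned}
\log\tau_2&=(1+\Ad\bar\sigma_1)\log\tau_1
+\tfrac2N\textstyle\sum_{a\in\ZZ/N\ZZ}\Ad(\bar\tau_1)^a\log\sigma_1,\\
\log\Delta&=\log\sigma_1+(1+\Ad\bar\sigma_1)\log\sigma_2.
\end{aligned}
\end{equation}
\end{definition}

In any frame, conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$. The
frames
$$
\Fb=(\tau,(\tau\sigma_1)^2,\sigma_1,\sigma_2,\sigma_1\sigma_2\sigma_1)
\text{ in }\cB_3,\qquad
\Ft=(T_1,T_2,S_1,S_2,D_1)\text{ in }\cT_3
$$
are braided and infinitesimal respectively. For $\Ft$, the equations
\eqref{eq:inf} are the definitions of $t_{012}$ and $t_{123}$.

\begin{lemma}\label{lem:univ}
Any braided frame is the image of $\Fb$ under a morphism $\cB_3\to\cH$. Any
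infinitesimal frame is the image of $\Ft$ under a morphism $\cT_3\to\cH$.
\end{lemma}

\begin{proof}
Given \eqref{eq:braided}, the commutation of pairs $1$ and $5$ and the equality
$\Delta\sigma_2=\sigma_1\Delta$ are the three relations of $B_3^1$. The resulting
morphism takes $K_3$ to unipotent elements, so it extends to $\cB_3$.

If $\Fe$ is infinitesimal, its barred elements form a braided frame with
$\bar\tau_1^N=\bar\sigma_i^2=1$. They define a morphism $G_3\to\cH$, hence an
action of $G_3$ on $\on{Lie}\cH$. By pairs $1$ and $5$, $\log\tau_1$ is fixed by
$s_1$, $s_1s_2$ and $(23)$, which generate the stabilizer of $t_{01}$. By pair
$2$, $\log\sigma_1$ is fixed by $(12)$ and $s_1s_2$. It is also fixed by
$s_3=(13)s_1(13)$, because $s_1$ fixes $\log\sigma_2=(13)\cdot\log\sigma_1$.
These three elements generate the stabilizer of $t_{12}$. So
$$
t_{01}\mapsto N\log\tau_1,\qquad t_{12}\mapsto2\log\sigma_1
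$$
extends to a $G_3$-equivariant map on the generators of $\ft_{3,N}$. It takes
$t_{23}$ to $2\log\sigma_2$ and, by \eqref{eq:inf}, $t_{012}$ to $N\log\tau_2$
and $t_{123}$ to $2\log\Delta$. Up to the action of $G_3$, the relations of
$\ft_{3,N}$ are
$$
[t_{01},t_{012}]=[t_{12},t_{012}]=[t_{12},t_{123}]=[t_{01},t_{23}]=0.
$$
They are respected because pairs $1,2,3,5$ commute.
\end{proof}

\subsection{The Magnus group and its action on frames}
Let $\Mag$ be the set of triples $p=(\mu,f,g)$ with
$\mu=(a,\lambda)\in(\ZZ/N\ZZ)^\times\times\kk^\times$, $f\in F_2(\kk)$,
$g\in F_2(\varphi_N,\kk)$ and
\begin{equation}\label{eq:norm}
f(x,1)=1,\qquad g(x,1)=1,\qquad f(y,x)=f(x,y)^{-1}.
\end{equation}
We call $\mu$ the parameter of $p$, and $(\Phi,\Psi)$ its series. For
$q=(\mu',f',g')$ set
$$
q*p=\big(\mu'\mu,\ f\cdot f'(x^\lambda,f^{-1}y^\lambda f),\
g\cdot g'(x^\mu,g^{-1}y^\lambda g)\big).
$$
This is a group law. Indeed, the substitutions attached to $p$ are
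automorphisms, being bijective on the finite quotient and on the abelianization
of the free prounipotent part. Those attached to $q*p$ are the composites of
those of $p$ and $q$. The first two conditions in \eqref{eq:norm} pass to products
and inverses. So does the third, since exchanging $x$ and $y$ turns the middle
component of $q*p$ into $f'(f^{-1}y^\lambda f,x^\lambda)f^{-1}$.

View the five pairs of a frame $\Fe$ as the vertices of a pentagon. Given $p$,
label its oriented edges $v\to w$ as follows:
\begin{gather*}
\ell_{12}=g(\tau_1,\sigma_1^2),\qquad
\ell_{23}=g(\tau_2,\Delta^2\sigma_1^{-2}),\qquad
\ell_{34}=f(\sigma_1^2,\sigma_2^2),\\
\ell_{15}=g(\tau_2,\sigma_2^2),\qquad
\ell_{54}=g(\tau_1,\Delta^2\sigma_2^{-2}).
\end{gather*}
The labels have the following property:
\begin{itemize}
\item[$(*)$] the first argument of $\ell_{vw}$ is a monomial in the pair $v$, and
the second is a monomial in the pair $w$.
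\end{itemize}
In particular, $\ell_{vw}$ commutes with the element common to these two pairs.
We say that $p$ is \emph{admissible} for $\Fe$ if
\begin{equation}\label{eq:pent}
\ell_{54}\,\ell_{15}=\ell_{34}\,\ell_{23}\,\ell_{12}.
\end{equation}
Equivalently, there are elements $c_1=1,c_2,\ldots,c_5$ with
$\ell_{vw}=c_wc_v^{-1}$ for all edges. We then set
$$
p\cdot\Fe=\big(\tau_1^\mu,\ \tau_2^\mu,\ c_2^{-1}\sigma_1^{[\lambda]}c_2,\
c_5^{-1}\sigma_2^{[\lambda]}c_5,\ c_3^{-1}\Delta^{[\lambda]}c_4\big).
$$
This construction commutes with morphisms of groups.

\begin{lemma}\label{lem:act}
Let $p$ be admissible for $\Fe$. Then $p\cdot\Fe$ is a frame. An element $q$ is
admissible for $p\cdot\Fe$ if and only if $q*p$ is admissible for $\Fe$, and then
$q\cdot(p\cdot\Fe)=(q*p)\cdot\Fe$.
\end{lemma}

\begin{proof}
Denote the members of $p\cdot\Fe$ by primes. By \eqref{eq:norm}, conjugation by
$\Delta^{[\lambda]}$ inverts $\ell_{34}=c_4c_3^{-1}$, so
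$(\Delta')^2=c_3^{-1}(\Delta^2)^\lambda c_3$. Each label commutes with the
element common to its ends. Hence, at \emph{every} vertex $v$, the pair of
$p\cdot\Fe$ is obtained from that of $\Fe$ by taking powers ($\mu$ for the
$\tau_i$, $[\lambda]$ otherwise) and applying $\Ad c_v^{-1}$. So the five pairs
commute, and
$\Delta'\sigma_2'=c_3^{-1}\Delta^{[\lambda]}\sigma_2^{[\lambda]}c_4
=\sigma_1'\Delta'$. Thus $p\cdot\Fe$ is a frame.

Let $\ell_{vw}=g(\xi,\eta)$. The label of the same edge for $(q*p,\Fe)$ is
$$
\ell_{vw}\;g'\big(\xi^\mu,\ell_{vw}^{-1}\eta^\lambda\ell_{vw}\big)
=c_w\;g'\big(c_v^{-1}\xi^\mu c_v,\;c_w^{-1}\eta^\lambda c_w\big)\;c_v^{-1}.
$$
By $(*)$, the middle factor on the right is the label for $(q,p\cdot\Fe)$. The
same holds for $\ell_{34}$. So the two admissibility conditions are equivalent,
and if the $c'_v$ belong to $(q,p\cdot\Fe)$, then the $c_vc'_v$ belong to
$(q*p,\Fe)$. The last assertion follows, using
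$(\Delta')^{[\lambda']}=((\Delta')^2)^{(\lambda'-1)/2}\Delta'
=c_3^{-1}\Delta^{[\lambda\lambda']}c_4$ for the fifth member.
\end{proof}

\section{The sets $\GTM(N,\kk)$, $\Pseudo(N,\kk)$ and $\GRTM(N,\kk)$}
\label{sec:def}

\subsection{Definition}
We omit $(N,\kk)$ from the notation and set
\begin{align*}
\GTM&=\{p\in\Mag\mid p\text{ is admissible for $\Fb$ and $p\cdot\Fb$ is braided}\},\\
\Pseudo&=\{p\in\Mag\mid p\text{ is admissible for $\Ft$ and $p\cdot\Ft$ is braided}\},\\
\GRTM&=\{p\in\Mag\mid p\text{ is admissible for $\Ft$ and $p\cdot\Ft$ is infinitesimal}\}.
\end{align*}
The products and actions in the theorem are all given by $*$. Written in terms
of series by means of \eqref{eq:series}, these are the formulas of \cite{E}.

The element $\underline\mu=(\mu,1,1)$ lies in $\GRTM$, since
$\underline\mu\cdot\Ft=r_\mu(\Ft)$. Right multiplication by $\underline\mu$
applies $r_\mu$ to the series, and left multiplication leaves them unchanged.

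\subsection{Comparison with the usual equations}\label{sec:compare}
We check that these are the sets defined in \cite{E} (see also
\cite[Sections 1, 2]{EF}, where in addition the coefficient of $b(0)$ is
normalized).

The conditions \eqref{eq:norm} are no restriction. The last is Drinfeld's duality
equation, and the first two follow from abelianizing the pentagon equations.
Similarly, \cite{E} lists $\lambda$ and $\mu$ separately in $\GTM$, but the
abelianized octagon forces $\mu=(a,\lambda)$. Nothing is lost by writing all
equations in $\cB_3$ or $\cT_3$: forgetting a strand shows that $\cT_2\to\cT_3$
is injective, and that so are $f\mapsto\ell_{34}$ and $g\mapsto\ell_{12}$ for
both $\Fb$ and $\Ft$.

\smallskip
(a) \emph{Mixed pentagon.} In terms of Artin's generators, the frame $\Fb$ has
$\tau_1=x_{01}$, $\tau_2=x_{01}x_{02}x_{12}$, $\sigma_i^2=x_{i,i+1}$ and
$\Delta^2=x_{12}x_{13}x_{23}$. By \eqref{eq:central} and \eqref{eq:series},
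equation \eqref{eq:pent} reads, for $\Fb$ and $\Ft$ respectively,
\begin{gather*}
g(x_{01},x_{12}x_{13})\,g(x_{02}x_{12},x_{23})
=f(x_{12},x_{23})\,g(x_{01}x_{02},x_{13}x_{23})\,g(x_{01},x_{12}),\\
\Psi^{0,1,23}\Psi^{01,2,3}=\Phi^{1,2,3}\Psi^{0,12,3}\Psi^{0,1,2}.
\end{gather*}

\smallskip
(b) \emph{Octagon.} The first relation \eqref{eq:braided} for $p\cdot\Fe$ is
$(\tau_1^\mu\ell_{12}^{-1}\sigma_1^{[\lambda]}\ell_{12})^2=\tau_2^\mu$. For $\Fb$,
put $x=\tau$, $y=\sigma_1^2$ and $x'=x^{-1}y^{-1}$, so that
$\sigma_1x\sigma_1^{-1}=\tau_2x'$. After cancelling $\tau_2^\mu$, the relation
reads
$$
x^\mu g(x,y)^{-1}y^{(\lambda-1)/2}\,g(x',y)(x')^\mu g(x',y)^{-1}\,
y^{(\lambda+1)/2}g(x,y)=1.
$$
For $\Ft$, moving the elements of $G_2$ to the right gives
$$
e^{\lambda t_0^{01}/N}
\Ad(s_1^a)\big(\Psi^{-1}e^{\lambda b(0)/2}\Psi^{0,2,1}\big)\,
e^{\lambda t_0^{02}/N}(\Psi^{0,2,1})^{-1}e^{\lambda b(0)/2}\Psi
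=e^{\lambda t_{012}/N}.
$$
Up to a cyclic permutation of the factors and removal of the central element
$t_{012}$, these are the octagon equations of \cite{E}.

\smallskip
(c) \emph{Hexagon.} After conjugation by $c_3$, the second relation
\eqref{eq:braided} for $p\cdot\Fe$ is
$\sigma_1^{[\lambda]}\ell_{34}^{-1}\sigma_2^{[\lambda]}\ell_{34}
\sigma_1^{[\lambda]}=\ell_{34}^{-1}\Delta^{[\lambda]}$. Moving the $\sigma_i$
(for $\Fb$) or the transpositions (for $\Ft$) to the right gives
$$
f(x_1,x_2)\,x_1^m\,f(x_3,x_1)\,x_3^m\,f(x_2,x_3)\,x_2^m=(\Delta^2)^m.
$$
Here $x_1=\sigma_1^2$ and $x_2=\sigma_2^2$. For $\Fb$ we have
$x_1x_2x_3=\Delta^2$ and $m=(\lambda-1)/2$; for $\Ft$ we have $x_3=e^{t(0)^{13}}$
and $m=\lambda/2$. Removing the central element $\Delta^2$ from $x_3$, we get
Drinfeld's hexagon equations.

\smallskip
(d) \emph{The equations of $\GRTM$.} Let $\mu=(1,1)$. The relations
\eqref{eq:braided} for the barred members of $p\cdot\Ft$ are the equations for
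$\Ft$ in (b) and (c), with $(a,\lambda)=(1,0)$. The relations \eqref{eq:inf} are
the two ``special action'' conditions
\begin{align*}
t_{012}&=A+\Ad(\Psi^{-1}\Psi^{0,2,1})\,t_0^{02}
+\textstyle\sum_a\Ad(s_1^a\Psi^{-1})\,b(0),\\
t_{123}&=t(0)^{12}+\Ad(\Phi^{1,2,3})^{-1}t(0)^{23}
+\Ad(\Phi^{2,1,3})^{-1}t(0)^{13}.
\end{align*}
So the part of $\GRTM$ with parameter $(1,1)$ is the set
$\GRTM_{(\bar1,1)}$ of \cite{E}. We will see that $\GRTM$ is a group. It is
therefore the semidirect product of this part with the group of all
$\underline\mu$, as in \cite{E}.

\smallskip
(e) \emph{Drinfeld's pentagon.} The usual definitions also require this equation
for $f$ or $\Phi$, but it follows from \eqref{eq:pent} (cf.\
\cite[Section 5]{E} and \cite{EF}). Indeed, $\cB_3$ and $\cT_3$ map to their
analogues for $N=1$, compatibly with the frames. For $\cT_3$ the map is
$s_i\mapsto1$, $t_0^{0i}\mapsto Nt_0^{0i}$, $t(a)^{ij}\mapsto t(0)^{ij}$. So let
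$N=1$, and write $g(1,y)=y^c$. Forgetting strand $0$ takes $\tau_1$ to $1$ and
$\tau_2$ to $\sigma_1^2$, and turns \eqref{eq:pent} into
\begin{equation}\label{eq:erase}
(\Delta^2\sigma_2^{-2})^c\,g(\sigma_1^2,\sigma_2^2)
=f(\sigma_1^2,\sigma_2^2)\,(\Delta^2)^c .
\end{equation}
Hence $g=y^cf$. If we substitute this in \eqref{eq:pent}, the powers of $y$
contribute a left factor $(\Delta^2)^c$ to each side. What remains is
\eqref{eq:pent} with $g=f$, which is Drinfeld's pentagon.

\section{Formality and the torsor structure}\label{sec:torsor}

\subsection{The formality of $B_n^1\to G_n$}
Set $\Psi_i=g(T_i,S_i^2)$. By \eqref{eq:central} and \eqref{eq:series}, this is
$\Psi(t_{0\ldots i}-t_{0\ldots i-1}\,|\,(t(a)^{i,i+1})_a)$, which is the
element $\Psi^{0\ldots i-1,i,i+1}$ of the theorem.

\begin{proposition}\label{prop:formal}
Let $p\in\Pseudo$. The formulas $\tau\mapsto T_1^\mu$,
$\sigma_i\mapsto\Psi_i^{-1}S_i^{[\lambda]}\Psi_i$ define an isomorphism
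$\rho_p:\cB_n\to\cT_n$. For $n=3$, it takes $\Fb$ to $p\cdot\Ft$. If some $p$ has
parameter $(1,1)$, then $\varphi$ is formal.
\end{proposition}

\begin{proof}
For $n=3$, Lemma \ref{lem:univ} gives a morphism taking $\Fb$ to $p\cdot\Ft$, and
it is given by these formulas. The relation between $\tau$ and $\sigma_1$ thus
holds in $\cT_2\subset\cT_3$, hence for every $n\geq2$. For $1\leq i\leq n-2$, the
frame
$$
(T_iT_{i-1}^{-1},\ T_{i+1}T_{i-1}^{-1},\ S_i,\ S_{i+1},\ D_i)
$$
is infinitesimal, so it defines a morphism $\cT_3\to\cT_n$. By
\eqref{eq:central} and \eqref{eq:comm}, this morphism takes $\Psi_1,\Psi_2$ to
$\Psi_i,\Psi_{i+1}$. This gives the relation between $\sigma_i$ and
$\sigma_{i+1}$. The remaining relations are commutations, and follow from
\eqref{eq:comm}. So we have a morphism $\rho_p:\cB_n\to\cT_n$, which induces
$r_\mu$ on $G_n$.

The Lie algebra $\on{gr}\on{Lie}K_n(\kk)$ is generated by $H_1(W_n,\kk)$, which
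is spanned by the classes $m_H$ of the meridians. Let $X$ be an intersection of
codimension $2$, and take a small ball transverse to $X$ at a generic point. In
the part of this ball lying in $W_n$, an orbit of the circle acting by scalars is
central in the fundamental group. Its homology class is $\sum_{H\supset X}m_H$.
Hence $t_H\mapsto m_H$ defines a surjective $G_n$-equivariant morphism
$\alpha:\ft_{n,N}\to\on{gr}\on{Lie}K_n(\kk)$.

The elements $\tau^N$ and $\sigma_1^2$ are meridians, so
$\on{gr}\rho_p\circ\alpha$ multiplies $t_{01}$ and $t_{12}$ by $\lambda$. By
equivariance, $\on{gr}\rho_p\circ\alpha=r_\mu$. Thus $\alpha$ is injective, and
$\alpha$, $\on{gr}\rho_p$ and $\rho_p$ are isomorphisms. If $\mu=(1,1)$, then
$\rho_p$ followed by $\alpha$ is a formality isomorphism.
\end{proof}

\subsection{The actions of $\GTM$ and $\GRTM$}

\begin{proposition}\label{prop:torsor}
For any $p\in\Pseudo$ we have $\GTM*p=\Pseudo=p*\GRTM$.
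\end{proposition}

\begin{proof}
By Lemma \ref{lem:act}, $q*p\in\Pseudo$ if and only if $q$ is admissible for
$p\cdot\Ft$ and takes it to a braided frame. The isomorphism $\rho_p$ identifies
$p\cdot\Ft$ with $\Fb$, so this means $q\in\GTM$.

Let $\gamma\in\GRTM$. By Lemma \ref{lem:univ}, $\gamma\cdot\Ft=\theta(\Ft)$ for
an endomorphism $\theta$ of $\cT_3$. So $p$ is admissible for $\gamma\cdot\Ft$
and takes it to the braided frame $\theta(p\cdot\Ft)$. By Lemma \ref{lem:act},
$p*\gamma\in\Pseudo$.

Conversely, let $p'\in\Pseudo$. The automorphism $\theta=\rho_{p'}\rho_p^{-1}$ of
$\cT_3$ takes $p\cdot\Ft$ to $p'\cdot\Ft$. By Lemma \ref{lem:act}, $p^{-1}$ is
admissible for $p\cdot\Ft$ and takes it to $\Ft$. So it is admissible for
$p'\cdot\Ft$ and takes it to the infinitesimal frame $\theta(\Ft)$. By the same
lemma, $p^{-1}*p'\in\GRTM$.
\end{proof}

If $\Pseudo\neq\emptyset$, it follows that $\GTM$ and $\GRTM$ are the stabilizers
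of $\Pseudo$ for left and right multiplication in $\Mag$. They are therefore
groups, and their actions are free, transitive and commute. So parts 2) and 3)
of the theorem follow from part 1).

\section{Existence of pseudotwists}\label{sec:exist}

\subsection{The KZ pseudotwist}\label{sec:KZ}
Let $\kk=\CC$; all analytic statements are meant degree by degree. Let $E_0,E_1$
be the solutions on $0<u<1$ of
\begin{equation}\label{eq:ode}
\frac{dE}{du}=\Big(\frac Au+\sum_{a\in\ZZ/N\ZZ}\frac{b(a)}{u-\zeta^a}\Big)E
\end{equation}
with $E_0\sim u^A$ at $0$ and $E_1\sim(1-u)^{b(0)}$ at $1$. Following
\cite{Dr,E}, set
$$
\Psi_{\KZ}=E_1^{-1}E_0,\qquad\Phi_{\KZ}(U,V)=\Psi_{\KZ}(U\,|\,V,0,\ldots,0).
$$
These series satisfy \eqref{eq:norm}: we have $E_0=E_1$ when all $b(a)$ vanish,
and duality comes from $u\mapsto1-u$. Let $p_{\KZ}\in\Mag$ have these series and
the parameter $(1,2\pi\ii)$. (In \cite{E} the root $\zeta^{-1}$ is used, which
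gives $a=-1$.)

\begin{proposition}\label{prop:KZ}
$p_{\KZ}$ is a pseudotwist.
\end{proposition}

\begin{proof}
The form $\omega=\sum_Ht_H\,d\log L_H$ on $W_3$, where $L_H$ is a linear equation
of $H$, defines a flat $G_3$-equivariant connection. We show that its monodromy
takes $\Fb$ to $p_{\KZ}\cdot\Ft$.

\smallskip
\emph{Vertices.} The five members of a frame correspond to the intervals $01$,
$012$, $12$, $23$, $123$, so a vertex $v$ is a pair of intervals $\{I,J\}$. For
$I=[i,j]$, let $d_I=z_j-z_i$. At the vertex $\{I,J\}$, set $u_I=d_I/d_J$ if
$I\subset J$ and $u_I=d_I/z_3$ otherwise, and define $u_J$ symmetrically. In the
coordinates $(u_I,u_J,z_3)$, each $L_H$ is a monomial times a function of
$(u_I,u_J)$ which does not vanish at the origin. So near $u_I=u_J=0$,
$$
\omega=t_I\,d\log u_I+t_J\,d\log u_J+t_{0123}\,d\log z_3
+(\text{a holomorphic form in }u_I,u_J).
$$
The residues commute and $t_{0123}$ is central. By the classical local theory of
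such systems (see \cite{DP}), $dF=\omega F$ has a unique solution
$$
F_v=P_v(u_I,u_J)\,u_I^{t_I}\,u_J^{t_J}\,z_3^{t_{0123}},
\qquad P_v\text{ holomorphic near }0,\quad P_v(0,0)=1.
$$
Extend $F_v$ to the chamber $C$, and define constants $c_v$ by $F_1=F_vc_v$.

\smallskip
\emph{Edges.} Let $I$ be the interval common to the ends of an edge $v\to w$.
Restrict $dF=\omega F$ to the curve $z_3=1$, $d_I=\eps$, with the parameter $u$
below. As $\eps\to0$, the equation tends to \eqref{eq:ode}, uniformly on compact
subsets of $0<u<1$, with the following substitutions.
$$
\begin{array}{c|c|c|c|c}
v\to w&I&u&A&b(a)\\ \hline
1\to2&012&z_1/z_2&t_{01}&t(a)^{12}\\
2\to3&12&z_2&t_{012}-t_{12}&t(a)^{13}+t(a)^{23}\\
3\to4&123&d_{12}/d_{123}&t_{12}&\delta_{a,0}\,t_{23}\\
1\to5&01&z_2&t_{012}-t_{01}&t(a)^{23}\\
5\to4&23&z_1&t_{01}&t(a)^{12}+t(a)^{13}
\end{array}
$$
On this curve, the coordinate $u_J$ tends to $u$ at the vertex $v$ and to $1-u$
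at the vertex $w$, while $u_I$ is $\eps/u_J$ if $I\subset J$ and $\eps$ otherwise.
The local expressions of $F_v$ and $F_w$ then show that $F_v\eps^{-t_I}\to E_0$
and $F_w\eps^{-t_I}\to E_1$. So $\eps^{t_I}c_wc_v^{-1}\eps^{-t_I}$ tends to
$E_1^{-1}E_0$. In each degree it is a polynomial in $\log\eps$, so it is
constant. By \eqref{eq:central} and \eqref{eq:series}, $E_1^{-1}E_0$ is the label
$\ell_{vw}$ for $(p_{\KZ},\Ft)$. Hence $\ell_{vw}=c_wc_v^{-1}$, and $p_{\KZ}$ is
admissible for $\Ft$.

\smallskip
\emph{Monodromy.} Represent $\beta\in B_3^1$ by a path from $z\in C$ to
$\varphi(\beta)^{-1}z'$, with $z'\in C$. Let $\tilde F_v$ be the value at the end
of the path of the continuation of $F_v$. Then
$M(\beta)=F_1(z')^{-1}\varphi(\beta)\tilde F_1$ defines a morphism
$M:B_3^1\to\cT_3$.

The member $\beta$ of $\Fb$ attached to $I$ rotates the $z_i$, $i\in I$, by an
angle $\vartheta$. For $I=01,012$, the rotation is about $0$ and
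$\vartheta=2\pi/N$. For $I=12,23,123$, it is about the midpoint of the extreme
points and $\vartheta=\pi$. Start at the point $z$ with coordinates
$(\eps,\eps,1)$ at the vertex $v=1,1,2,5,4$ respectively. Then $z'$ has
coordinates $(\eps,\eps,1)$ at the vertex $v'=1,1,2,5,3$, and $\varphi(\beta)$
conjugates the residues at $v$ to those at $v'$. Up to factors $1+O(\eps)$, the
path turns $u_I$ by the angle $\vartheta$ and fixes the other two coordinates.
Since $\eps$ times any power of $\log\eps$ tends to $0$, we get
$$
c_{v'}M(\beta)c_v^{-1}=F_{v'}(z')^{-1}\varphi(\beta)\tilde F_v
\longrightarrow\varphi(\beta)\,e^{\ii\vartheta t_I}\qquad(\eps\to0).
$$
The left side is constant, so $M(\Fb)=p_{\KZ}\cdot\Ft$. This frame is braided
because $\Fb$ is.
\end{proof}

\subsection{Rational pseudotwists}\label{sec:rat}

\begin{proposition}\label{prop:rat}
$\Pseudo(N,\QQ)$ contains an element with parameter $(1,1)$.
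\end{proposition}

\begin{proof}
Let $X\subset\Pseudo(N,\CC)$ and $R\subset\GRTM(N,\CC)$ be the subsets with
parameter $(1,1)$. By Propositions \ref{prop:torsor} and \ref{prop:KZ}, $X$
contains $p_{\KZ}*\underline{(1,1/2\pi\ii)}$ and is a torsor under the group $R$.
The equations of $X$ are polynomials over $\QQ$, each involving finitely many
coefficients of $\Phi$ and $\Psi$.

Write $p_d$ for the component of degree $d$ of $(\log\Phi,\log\Psi)$. It lies in
$L_d\otimes\CC$, where $L_d$ is a finite dimensional $\QQ$-vector space. Let
$R_d=\{\gamma\in R\mid\gamma_j=0\text{ for }j<d\}$. For $\gamma\in R_d$, the
substitutions in the formula for $p*\gamma$ change the generators only in degrees
$>d$. Therefore
\begin{equation}\label{eq:add}
(p*\gamma)_j=p_j\quad(j<d),\qquad(p*\gamma)_d=p_d+\gamma_d .
\end{equation}
So $V_d=\{\gamma_d\mid\gamma\in R_d\}$ is closed under addition. Conjugation by
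$\underline{(1,\lambda)}$ preserves $R_d$ and multiplies $\gamma_d$ by
$\lambda^d$. Hence $V_d$ is a complex subspace. Choose a complement $V'_d$ spanned
by elements of $L_d$.

There is exactly one $p\in X$ with $p_d\in V'_d$ for all $d$. To obtain it, start
from any point of $X$ and correct it successively by elements of
$R_1,R_2,\ldots$, using \eqref{eq:add}. Each coefficient stabilizes, so the limit
lies in $X$. If both $p$ and $p*\gamma$ have the required property and
$\gamma\in R_d$, then $\gamma_d\in V_d\cap V'_d=0$. By induction, $\gamma=1$.

Field automorphisms of $\CC$ preserve $X$ and each $V'_d$, so they fix $p$. Their
fixed field is $\QQ$, so $p$ is rational.
\end{proof}

For any $\kk$ and any $\mu\in(\ZZ/N\ZZ)^\times\times\kk^\times$, the element
$p*\underline\mu$ is now a pseudotwist over $\kk$ with parameter $\mu$. This
proves part 1), and completes the proof of the theorem.

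\section{The equality $\mathrm{GTK}=\widehat{\mathrm{GT}}$}\label{sec:gtk}

Let $\delta_N:\on{Ker}\varphi_N\to F_2$ be given by $x^N\mapsto x$, $y\mapsto y$
and $x^\alpha yx^{-\alpha}\mapsto1$ for $0<\alpha<N$, and extend it to profinite
completions. Ihara's subgroup $\mathrm{GTK}\subset\widehat{\mathrm{GT}}$ is
defined by the conclusion of the next theorem, for all $N$.

\begin{theorem}[{\cite[Theorem 8.1]{E}}]
Let $f\in\widehat F_2'$ satisfy Drinfeld's pentagon equation. Set $h=\delta_N(f)$
and $h(1,y)=y^c$. Then $h=y^cf$.
\end{theorem}

Enriquez applies two morphisms to the pentagon in succession, and needs four
lemmas on cabling maps for the first one. It is quicker to compute the composite
directly.

\begin{proof}
The hypothesis is \eqref{eq:pent} for $\Fb$ with $g=f$, an identity in
$\widehat K_3$. The inclusion of $W_3$ in the configuration space of three points
of $\CC$ induces a morphism $\delta:K_3\to P_3$ to the pure braid group. It is
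the identity on $P_3=\langle\sigma_1^2,\sigma_2^2,\Delta^2\rangle$. The loops
$\tau_1^N$ and $\tau_2^N$ turn $z_1$, respectively $z_1$ and $z_2$, once about
the origin. So $\delta(\tau_1^N)=1$ and $\delta(\tau_2^N)=\sigma_1^2$.

Let $(\xi,\eta)$ be the arguments of a label other than $\ell_{34}$. In the loop
$\eta$, one point runs along a small circle around a cluster of one or two
others, and $\varphi(\xi)$ multiplies by $\zeta$ either the point or the cluster,
but not both. For $0<\alpha<N$, the loop $\xi^\alpha\eta\xi^{-\alpha}$ is freely
homotopic to the image of $\eta$ under $\varphi(\xi)^\alpha$. In this image the
moving point encircles no other point, so $\delta$ kills it. Hence
$\delta(f(\xi,\eta))=h(\delta(\xi^N),\eta)$.

The exponent of $x$ in $f$ is zero and is $N$ times its exponent in $h$, so
$h(x,1)=1$. Applying $\delta$ to \eqref{eq:pent} therefore gives \eqref{eq:erase}
with $h$ in place of $g$, that is, $h=y^cf$.
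\end{proof}

\end{document}
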